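\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[]{$p$-adic limits of division polynomials at irrational indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\begin{abstract}
Let $P$ be a non-torsion algebraic point on an elliptic curve $E/\Qb$, and let $F_n$ be the $n$-division polynomial. Silverman and Katagiri--Kobayashi showed that $F_n(P)$ has algebraic $p$-adic limits along certain sequences of indices tending to $0$ in $\Z_p$. We prove converse theorems, for every prime and every reduction type. Suppose that $n_k\to\alpha\in\Z_p$ and that three consecutive values $F_{n_k+\nu}(P)$ have nonzero algebraic limits. We show that $\alpha$ is rational, unless it lies in a single exceptional space $\Q+\Q\alpha_0$, with $\alpha_0$ transcendental. When $E$ has complex multiplication and the indices run through $\End(E)$, we obtain a criterion with no exception: the limits are algebraic if and only if the limit index belongs to the CM field. We do not exclude the exception for integer indices. We show that doing so would prove Perrin-Riou's conjecture on the non-vanishing of the $p$-adic regulator in rank two.
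\end{abstract}
\maketitle

\section{Introduction}

Let $a>1$ be an integer with $a\equiv1\bmod 2p$. If $n_k\to\alpha$ in $\Z_p$, then $a^{n_k}-1\to a^\alpha-1$. This limit is algebraic when $\alpha$ is rational. It is also algebraic when $\alpha=\log b/\log a$ for an integer $b$ close to $1$, and these indices span a $\Q$-vector space of infinite dimension. The purpose of this paper is to show that the division polynomials of an elliptic curve are much more rigid than the polynomials $X^n-1$ in this respect.

Fix a prime $p$ and an embedding $\Qb\subset\C_p$. Let $E$ be the elliptic curve
\begin{align}\label{WeiEq}
y^2=4x^3-g_2x-g_3,\qquad g_2,g_3\in\Qb,
\end{align}
and let $F_n$ be its $n$-division polynomial, normalized by $F_n=\sigma(nz)/\sigma(z)^{n^2}$. Our starting point is the following theorem. The ordinary case is due to Silverman, and related congruences had been found by Ayad \cite{Ay93}. Katagiri and Kobayashi treated all good reduction and expressed the limit by Mumford's algebraic sigma function.

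\begin{thm}[{\cite[Theorem 12]{Si05}, \cite{KK26}}]\label{known}
Suppose that $p\geq5$, that \eqref{WeiEq} has good reduction, and that $P\in E(\Qb)$ is not in the formal group. There is a power $q$ of $p$ such that $\lim_{k\to\infty}F_{mq^k}(P)$ exists and is algebraic for every $m\geq1$.
\end{thm}

The indices $mq^k$ tend to $0$ in $\Z_p$. We ask which elements of $\Z_p$ can take the place of $0$. In order to include elliptic divisibility sequences, we fix a non-torsion point $P\in E(\Qb)$ and a number $\gamma\in\Qb^\times$, and put
\begin{align*}
W_n=\gamma^{n^2-1}F_n(P).
\end{align*}
We call a sequence of integers $(n_k)$ {\it admissible with index} $\alpha\in\Z_p$ if $n_k\to\alpha$ and the three limits
\begin{align}\label{three}
\lim_{k\to\infty}W_{n_k-1},\qquad\lim_{k\to\infty}W_{n_k},\qquad\lim_{k\to\infty}W_{n_k+1}
\end{align}
exist in $\C_p$ and are nonzero. We call $\alpha$ an {\it index of algebraicity} if it is the index of an admissible sequence for which these three limits are algebraic.

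\begin{thm}\label{main1}
Let $p$, $E$, $P$ and $\gamma$ be as above, with no assumption on the reduction.
\begin{enumerate}
\item If an admissible sequence has rational index, then the limits \eqref{three} are algebraic.
\item An index of algebraicity is either rational or transcendental.
\item If $\alpha_1$ and $\alpha_2$ are indices of algebraicity, then $1,\alpha_1,\alpha_2$ are linearly dependent over $\Q$.
\end{enumerate}
\end{thm}

The main assertion is (3). Part (1) is a form of Theorem \ref{known}, and (2) follows from classical theorems of Mahler and Bertrand. Part (3) concerns arbitrary $p$-adic integers, to which those theorems do not apply, and its analogue for $a^n-1$ is false. It says that Theorem \ref{known} has a converse up to at most one exceptional space $\Q+\Q\alpha_0$.

For curves with complex multiplication it is natural to let the index run through the endomorphism ring. In that setting we obtain a complete answer. For $0\neq\mu\in\End(E)$, put
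\begin{align*}
\Phi_\mu=\mu^2\prod_{O\neq R\in\ker\mu}(x-x(R)),\qquad Z_\mu=\gamma^{2(N\mu-1)}\Phi_\mu(P),
\end{align*}
where $N\mu=\deg\mu$, and put $Z_0=0$. Thus $Z_n=W_n^2$ for $n\in\Z$.

\begin{thm}\label{main2}
Suppose that $\End(E)$ is an order in an imaginary quadratic field $K$, and fix $\tau\in\End(E)\setminus\Z$. Let $(\mu_k)$ be a sequence in $\End(E)$ converging to $\alpha\in\End(E)\otimes\Z_p$. Suppose that the five limits
\begin{align*}
\lim_{k\to\infty}Z_{\mu_k+\nu}\qquad(\nu=0,\pm1,\pm\tau)
\end{align*}
exist and are nonzero. Then they are all algebraic if and only if $\alpha$ belongs to the subfield $K$ of $K\otimes\Q_p$.
\end{thm}

\begin{rmk}
Under the hypotheses of Theorem \ref{known}, the divisor of $\Phi_\mu$ on the smooth model gives $|\Phi_\mu(P)|=\max(1,|x(\mu P)|)^{-1}$. Suppose also that $|\gamma|=1$. By compactness, every sequence of integers tending to an irrational $\alpha\in\Z_p$ then has an admissible subsequence. So Theorem \ref{main1} applies to every irrational $\alpha$ in that situation.
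\end{rmk}

We have not been able to exclude the exceptional space in Theorem \ref{main1}. Proposition \ref{regulator} shows what this would involve: every counterexample of rank two to Perrin-Riou's conjecture on $p$-adic regulators produces an irrational index of algebraicity.

The proofs run as follows. An index of algebraicity $\alpha$ gives an algebraic point $Q$ whose logarithm is $\alpha$ times that of $P$. It also gives an elliptic net on $\Z P+\Z Q$, in the sense of Stange \cite{St11}, which has algebraic values and is the restriction of an analytic function of one variable. In geometric terms, a one-parameter subgroup of a semi-abelian variety contains a group of algebraic points of rank two. This is a borderline configuration, comparable to the four exponentials problem. With two indices $\alpha_1,\alpha_2$, the pairing between the points $Q_1$ and $Q_2$ is an unknown quantity. We cancel it by passing to $E^2$ and using the symmetry of the pairing, and the resulting configuration is no longer borderline. In the CM case the gain comes instead from differentiating along an eigenspace of the CM action.

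Both arguments use Proposition \ref{criterion}, which is modeled on the six exponentials theorem \cite{Se66} and on Waldschmidt's algebraic subgroup theorem \cite{Wa88}. Its special feature is that the toric directions of a non-split extension are counted with growth exponent $1$ rather than $2$. We achieve this by applying Philippon's zero estimate to division points. The idea of rearranging given logarithms into a larger configuration before applying a theorem of this kind appears in Roy's work \cite{Ro95}.

In Section 2 we collect the facts we need about theta functions, elliptic nets and semi-abelian varieties. In Section 3 we prove the transcendence criterion and deduce Theorems \ref{main1} and \ref{main2}. Section 4 treats elliptic divisibility sequences and the relation with $p$-adic regulators.

\vspace{10pt}
\noindent
\textsc{Notation:}~ We embed $\End(E)$ in $\Qb$ through its action on $dx/y$ and put $K=\End(E)\otimes\Q$. The dual of $\mu$ is $\bar\mu$. We fix a finite extension $L\subset\C_p$ of $\Q_p$ containing $g_2$, $g_3$, $K$, $\gamma$, the coordinates of $P$ and the number $s_2$ introduced below. We write $u:E(L)\to L$ for the elliptic logarithm; its kernel is the torsion subgroup. Put $\Gamma=E(L)\cap E(\Qb)$. The logarithm on $\C_p^\times$ is normalized by $\log p=0$, and
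\begin{align*}
\cA=\log\Qb^\times\subset\C_p .
\end{align*}
This is a $\Q$-vector space. An element $c\in\C_p^\times$ is algebraic if and only if $\log c\in\cA$. A quadratic form with values in a $\Q$-vector space means a map satisfying the parallelogram law.

\section{The theta function and extensions by tori}

\subsection{The logarithm of the theta function}

We regard the Weierstrass functions $\sigma(z)$ and $\wp(z)$ as formal series over $\Qb$, and put
\begin{align*}
\theta(z)=e^{-s_2z^2/2}\sigma(z).
\end{align*}
Here $s_2=0$ if $K=\Q$. In the CM case, $s_2$ is the value of the non-holomorphic Eisenstein series of weight two at the period lattice, which is algebraic. We have the classical identities
\begin{gather}
\theta(z+z')\theta(z-z')=\theta(z)^2\theta(z')^2\bigl(\wp(z')-\wp(z)\bigr),\label{add}\\
\theta(nz)=F_n\,\theta(z)^{n^2},\qquad\theta(\mu z)^2=\Phi_\mu\,\theta(z)^{2N\mu}\label{mult}
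\end{gather}
for nonzero $n\in\Z$ and $\mu\in\End(E)$; see \cite[Chapter II]{dS87} and \cite{BK10}.

Fix a power $r$ of $p$ so large that the following hold: $\theta(rX)/rX$ and $e^{rX}$ converge on the closed unit disc and lie in $1+pX\cO_L[[X]]$, and $(\wp,\wp')$ maps $r\cO_L$ isomorphically onto an open subgroup $E_r$ of $E(L)$. Let $M=[E(L):E_r]$.

\begin{dfn}
For a non-torsion point $R\in E(L)$, we put
\begin{align*}
\ell(R)=\frac1{M^2}\log\frac{\theta(Mu(R))}{F_M(R)}.
\end{align*}
\end{dfn}

Every torsion point $R\neq O$ of $E(L)$ is killed by $M$. At such a point the numerator and the denominator both have a simple zero, and their ratio tends to the nonzero algebraic number $M/(dF_M/dz)(R)$. Hence $\ell$ extends continuously to $E(L)\setminus\{O\}$, with values in $\cA$ at torsion points. Let
\begin{align*}
\bar\ell:\Gamma\longrightarrow\C_p/\cA
\end{align*}
be the reduction of $\ell$, with $\bar\ell(O)=0$.

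\begin{lem}\label{ell}
\begin{enumerate}
\item We have $\ell(R)=\log\theta(u(R))$ for $O\neq R\in E_r$.
\item For $R\in E(L)$ non-torsion and $\mu\neq0$, we have $\log\Phi_\mu(R)=2\ell(\mu R)-2N\mu\cdot\ell(R)$.
\item The map $\bar\ell$ is a quadratic form, and $\bar\ell(\mu R)=N\mu\cdot\bar\ell(R)$ for all $\mu\in\End(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from \eqref{mult}. The same identity gives
\begin{align*}
2M^2\bigl(\ell(\mu R)-N\mu\cdot\ell(R)\bigr)=\log\frac{\Phi_\mu(MR)\,\Phi_M(R)^{N\mu}}{\Phi_M(\mu R)}=\log\Phi_\mu(R)^{M^2},
\end{align*}
where the last equality comes from computing $\Phi_{\mu M}$ in two ways. This proves (2) and the second assertion of (3). In particular $\bar\ell(R)=M^{-2}\bar\ell(MR)$, so it is enough to check the parallelogram law for $R,R'\in\Gamma\cap E_r$. If none of $R,R',R\pm R'$ is $O$, it follows from \eqref{add}. In the other cases it follows from the homogeneity just proved.
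\end{proof}

\subsection{Elliptic nets}

\begin{dfn}
Let $\Lambda\subset\Gamma$ be a free abelian group of finite rank. A {\it lifting} on $\Lambda$ is a quadratic form $q:\Lambda\to L$ which reduces to $\bar\ell$ modulo $\cA$. We call $(\Lambda,q)$ {\it small} if $\Lambda\subset E_r$ and both $u(\Lambda)$ and $q(\Lambda)$ lie in $pr\cO_L$. In this case we put
\begin{align*}
\Psi(a)=\theta(u(a))\,e^{-q(a)}\qquad(a\in\Lambda).
\end{align*}
\end{dfn}

Every lifting becomes small on $n\Lambda$ for a suitable $n\geq1$. Fix a basis $(\varepsilon_i)$ of $\Lambda$, and let $\|a\|$ be the sum of the absolute values of the coordinates of $a$.

\begin{lem}\label{net}
Let $(\Lambda,q)$ be small. The values of $\Psi$ lie in one number field $k$. There are constants $C_v\geq0$, zero for almost all places $v$ of $k$, such that
\begin{align*}
\log|\Psi(a)|_v\leq C_v\|a\|^2\qquad(a\in\Lambda).
\end{align*}
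\end{lem}

\begin{proof}
For $a\neq O$ we have $\Psi(a)\neq0$ and $\log\Psi(a)\in\cA$, so $\Psi(a)$ is algebraic. By \eqref{add} and \eqref{mult}, for $a,b\neq O$,
\begin{align}\label{rec}
\Psi(a+b)\Psi(a-b)=\Psi(a)^2\Psi(b)^2(x(b)-x(a)),\qquad\Psi(2a)=-y(a)\Psi(a)^4.
\end{align}
Let $k$ be a field of definition of $E$ and of the points of $\Lambda$ which contains $\Psi(a)$ for every $a$ with coordinates in $\{0,\pm1\}$. Using \eqref{rec} with $b=\pm\varepsilon_i$, we get $\Psi(a)\in k$ for all $a$ by induction on $\|a\|$.

Let $\lambda_v$ be the N\'eron local height \cite[Chapter VI]{Si94}, with its additive constant chosen so that
\begin{align*}
\lambda_v(a+b)+\lambda_v(a-b)&=2\lambda_v(a)+2\lambda_v(b)-\log|x(a)-x(b)|_v,\\
\lambda_v(2a)&=4\lambda_v(a)-\log|y(a)|_v.
\end{align*}
It is bounded below, and it is nonnegative for almost all $v$. By \eqref{rec}, the function $\log|\Psi|_v+\lambda_v$, extended by $0$ at $O$, is a real quadratic form on $\Lambda$. For almost all $v$ it vanishes at all $\varepsilon_i$ and $\varepsilon_i+\varepsilon_j$, and hence identically. The lemma follows.
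\end{proof}

\subsection{Extensions of $E^g$ by tori}\label{ext}

Let $\Lambda\subset\Gamma\cap E_r$ be free of finite rank. Let $B\subset\Lambda^g$ be a subgroup of rank $d$ with a fixed basis. For $b=(b^1,\dots,b^g)\in B$, we put
\begin{align*}
\Delta_b=\sum_{i=1}^g\mathrm{pr}_i^*(-b^i),\qquad\Theta_b(z,t)=e^{t(b)}\prod_{i=1}^g\theta(z_i+u(b^i)).
\end{align*}
The first is a divisor on $E^g$. In the second, $z\in\C_p^g$ and $t\in\Hom(B,\C_p)$ have coordinates of absolute value at most $|r|$. The homomorphism $B\to\mathrm{Pic}^0(E^g)$, $b\mapsto\Delta_b-\Delta_0$, defines a semi-abelian variety over $\Qb$,
\begin{align*}
0\longrightarrow\T=\Hom(B,\mathbb{G}_m)\longrightarrow G_B\overset{\pi}{\longrightarrow}E^g\longrightarrow0.
\end{align*}
We use two standard facts; see \cite{Wa79} and \cite{Se79}.
\begin{itemize}
\item[(G1)] For each $b\in B$ there is a rational function $Y_b$ on $G_B$ with divisor $\pi^*(\Delta_b-\Delta_0)$, on which $\T$ acts by the character $b$. One can identify $\Lie G_B(\C_p)$ with the space of pairs $(z,t)$ so that $Y_b\circ\exp=\Theta_b/\Theta_0$ near the origin.
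\item[(G2)] Let $\overline G_B$ be the associated $(\mathbb{P}^1)^d$-bundle over $E^g$, and let $\partial$ be its boundary divisor. For $S\geq1$, multiplication by $S$ extends to $\overline G_B$. We have $[S]^*\partial=S\partial$ and $[S]^*\pi^*\Delta_0\sim S^2\pi^*\Delta_0$.
\end{itemize}

\begin{lem}\label{subgroups}
Let $H$ be a connected algebraic subgroup of $G_B$. Let $B_H\subset B$ be the group of characters trivial on $H\cap\T$.
\begin{enumerate}
\item If $\pi(H)$ contains the image of $(m_1,\dots,m_g):E\to E^g$, then $\sum_i\bar m_ib^i=O$ for all $b\in B_H$.
\item If $\pi(H)=E^g$, then $H=G_B$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b\in B_H$, the image of $H$ in the push-out of $G_B$ by $b$ maps isomorphically onto $\pi(H)$. So the class of $\Delta_b-\Delta_0$ is trivial on $\pi(H)$, which gives (1). In the situation of (2), it follows that $B_H=0$, that is, $\T\subset H$.
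\end{proof}

We also need three known transcendence results. The first is due to Mahler \cite{Ma35}, and the others to Bertrand \cite{Be77}, \cite{Be82}.

\begin{thm}\label{classical}
\begin{enumerate}
\item The ratio of two nonzero elements of $\cA$ is rational or transcendental.
\item If $R\in\Gamma$ and $u(R)/u(P)$ is algebraic, then $u(R)/u(P)\in K$.
\item If $K\neq\Q$, then $\bar\ell(P)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
We recall how these follow from the $p$-adic analytic subgroup theorem \cite{FP15}. That theorem concerns a commutative algebraic group over $\Qb$. It says that if a nonzero logarithm of an algebraic point lies in a subspace $V$ defined over $\Qb$, then it lies in $\Lie H$ for an algebraic subgroup $H$ with $\Lie H\subset V$. Parts (1) and (2) are the cases $\mathbb{G}_m^2$ and $E^2$.

For (3), suppose that $\bar\ell(P)=0$. We may assume that $P\in E_r$. Then $\theta(u(\mu P))$ is algebraic for all $\mu$. Take $g=1$ and $B=\Z P+\Z\tau P$ with $\tau\in\End(E)\setminus\Z$. For $b\neq O$, the function $Y_b/\theta(u(b))$ has leading term $1/z$ at the origin, so it is defined over $\Qb$. It follows that $\exp(nu(P),0)$ is an algebraic point for $n$ sufficiently divisible. Looking at the next term of the expansion, we also see that the linear form $t(b)+(\theta'/\theta)(u(b))z$ is defined over $\Qb$. The logarithmic derivative of \eqref{mult} shows that
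\begin{align*}
(\theta'/\theta)(u(\tau P))-\bar\tau\,(\theta'/\theta)(u(P))\in\Qb.
\end{align*}
So the hyperplane $t(\tau P)=\bar\tau\,t(P)$ is defined over $\Qb$, and it contains $(nu(P),0)$. We obtain a proper subgroup $H$ with $\pi(H)=E$, contrary to Lemma \ref{subgroups}(2).
\end{proof}

\section{A transcendence criterion and $p$-adic limits of division polynomials}

\subsection{The criterion}

Let $(\Lambda,q)$ be a small lifting, and let $A,B\subset\Lambda^g$ be subgroups, with $B$ of rank $d$. We assume that there is a point $c\neq O$ of $\Lambda$ such that $B$ contains the $g$ vectors $c_i=(O,\dots,c,\dots,O)$, with $c$ in position $i$. Put $q(a)=\sum_iq(a^i)$ for $a\in\Lambda^g$, and
\begin{align*}
\beta(a,b)=q(a+b)-q(a)-q(b).
\end{align*}
Write $G=G_B$. For $a\in A$ we define
\begin{align*}
\xi_a=\bigl((u(a^i))_i,\ -\beta(a,\cdot)\bigr)\in L^g\oplus\Hom(B,L)\subset\Lie G(\C_p).
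\end{align*}
The map $a\mapsto\xi_a$ is additive. Let $\fw\subset\Hom(B,L)$ be a subspace, possibly zero, spanned by homomorphisms with algebraic values. To a connected algebraic subgroup $H$ of $G$ over $\C_p$ we attach four integers:
\begin{align*}
g_H&=\dim E^g/\pi(H),&\rho_H&=\text{the rank of the image of $A$ in $E^g/\pi(H)$},\\
d_H&=\operatorname{rank}B_H,&e_H&=\text{the dimension of the image of $\fw$ in $\Hom(B_H,L)$}.
\end{align*}

\begin{prop}\label{criterion}
Suppose that $\fw$ and all the $\xi_a$ lie in an $L$-subspace $V\subset L^g\oplus\Hom(B,L)$ of dimension $n$. Let $\delta>0$ satisfy
\begin{align}\label{count}
(g+d)\delta+d>n(\delta+2).
\end{align}
Then there is a connected algebraic subgroup $H\neq G$ such that
\begin{align}\label{obstruction}
\rho_H+e_H(\delta+2)\leq(g_H+d_H)\delta+d_H.
\end{align}
\end{prop}

We use Philippon's zero estimate in the following form.

\begin{thm}[{\cite[Th\'eor\`eme 2.1]{Ph86}}]\label{zero}
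Let $G$ be a connected commutative algebraic group of dimension $s$ over $\C_p$ with a projective embedding. There is a constant $C$ with the following property. Let $\fw\subset\Lie G$ be a subspace, and let $\Sigma\subset G$ be a finite set containing $0$. Suppose that a form of degree $J\geq1$ is not identically zero on $G$, and vanishes along $\fw$ to order greater than $sT$ at every sum of $s$ elements of $\Sigma$. Then there is a connected algebraic subgroup $H\neq G$ such that
\begin{align*}
\binom{T+e}{e}\,\#\bigl((\Sigma+H)/H\bigr)\leq CJ^{\dim G/H},\qquad e=\dim\fw/(\fw\cap\Lie H).
\end{align*}
\end{thm}

\begin{proof}[Proof of Proposition \ref{criterion}]
Replacing $A$ by a subgroup of finite index, we may assume that all $\xi_a$ lie in a subgroup on which $\exp$ converges and (G1) holds. Fix a basis of $A$ and put $s=g+d$. For a large integer $S$, put
\begin{align*}
D=\lfloor S^\delta\rfloor,\qquad m=(2g+1)D,\qquad T=DS^2,\qquad U=\lceil T(\log S)^2\rceil .
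\end{align*}
Implied constants are independent of $S$.

\medskip
\noindent\textit{Step 1: a family of functions.}
Let $b\in B$ have coordinates in $[0,DS]$, and let $j\in\{0,\dots,D\}^g$. Choose a decomposition $b=b_1+\dots+b_D$ into vectors with coordinates in $[0,S]$. Extend it to a list $b_1,\dots,b_m$ by adjoining $j_i$ pairs $c_i,-c_i$ for each $i$, and then zeros. The sum of the list is still $b$. Put
\begin{align*}
f_{b,j}=\prod_{l=1}^me^{-q(b_l)}\Theta_{b_l}.
\end{align*}
By (G1) and \eqref{add}, the quotient $f_{b,j}/\Theta_0^m$ is a nonzero constant multiple of the rational function
\begin{align*}
Y_{b_1}\cdots Y_{b_D}\prod_{i=1}^g(x_i-x(c))^{j_i}
\end{align*}
on $G$, where $x_i$ is the $x$-coordinate on the $i$-th factor. The torus acts on this function by the character $b$. Hence the $f_{b,j}$ are linearly independent. Their number is
\begin{align*}
I=(D+1)^g(DS+1)^d\gg S^{(g+d)\delta+d}.
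\end{align*}
Each $f_{b,j}/\Theta_0^m$ is a global section of $\cO(m\pi^*\Delta_0+DS\partial)$ on $\overline G$.

\medskip
\noindent\textit{Step 2: a combination which is small on $V$.}
Let $\mathcal V\subset V$ be the lattice of vectors with all coordinates in $r\cO_L$. A basis of $\mathcal V$ gives coordinates $X=(X_1,\dots,X_n)$ on $V$. By the choice of $r$, each $f_{b,j}$ restricts to an element of $\cO_L[[X]]$. Its coefficients of total degree less than $U$ can take at most $p^{[L:\Q_p]U^{n+1}}$ systems of values modulo $p^U$. By \eqref{count},
\begin{align*}
U^{n+1}\ll TS^{n(\delta+2)}(\log S)^{2n+2}=o(TI).
\end{align*}
The box principle therefore gives integers $n_{b,j}$, not all zero and of ordinary absolute value at most $e^T$, such that all these coefficients of
\begin{align*}
f=\sum_{b,j}n_{b,j}f_{b,j}
\end{align*}
are divisible by $p^U$. Then $f(pX)\in p^U\cO_L[[X]]$.

Choose a basis $(w_i)$ of $\fw$ which lies in $p\mathcal V$ and whose values on $B$ are algebraic integers. For a multi-index $\kappa$, let $\nabla^\kappa$ be the corresponding product of derivatives in the directions $w_i$. Since $(\Lambda,q)$ is small, $\xi_a$ also lies in $p\mathcal V$. Consequently
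\begin{align}\label{small}
|\nabla^\kappa f(\xi_a)|\leq p^{-U}\qquad\text{for all $a\in A$ and all $\kappa$}.
\end{align}

\medskip
\noindent\textit{Step 3: vanishing.}
By the definitions of $\xi_a$ and $\Psi$, we have
\begin{align*}
e^{-q(b_l)}\Theta_{b_l}(\xi_a)=e^{q(a)}\prod_i\Psi(a^i+b_l^i).
\end{align*}
Moreover, $f_{b,j}$ depends on $t$ only through the factor $e^{t(b)}$. Hence
\begin{align*}
e^{-mq(a)}\nabla^\kappa f(\xi_a)=\sum_{b,j}n_{b,j}\Bigl(\prod_iw_i(b)^{\kappa_i}\Bigr)\prod_{l=1}^m\prod_{i=1}^g\Psi(a^i+b_l^i).
\end{align*}
Call this number $\eta$. By Lemma \ref{net}, it lies in a number field independent of $S$. Suppose that the coordinates of $a$ lie in $[0,sS]$ and that $|\kappa|\leq sT$. Then $\|a^i+b_l^i\|\ll S$, and $mS^2\ll T$. So Lemma \ref{net} gives
\begin{align*}
\log|\eta|_v\leq C_v'\,T\log S
\end{align*}
at every place $v$, with constants $C_v'$ independent of $S$ and zero for almost all $v$. At the place given by $\Qb\subset\C_p$ we also have \eqref{small}. For large $S$, the product formula forces $\eta=0$.

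\medskip
\noindent\textit{Step 4: the zero estimate at division points.}
The function $\Theta_0$ is a local equation for $\pi^*\Delta_0$. Thus we have found a nonzero section of $\cO(m\pi^*\Delta_0+DS\partial)$ which vanishes along $\fw$ to order greater than $sT$ at $\exp\xi_a$, for all $a$ with coordinates in $[0,sS]$. By (G2), its pull-back under $[S]$ is a nonzero section of $\mathcal M^{\otimes T}$, where
\begin{align*}
\mathcal M=\cO\bigl((2g+1)\pi^*\Delta_0+\partial\bigr)
\end{align*}
is independent of $S$. Fix a projective embedding of $\overline G$ such that $\cO(1)\otimes\mathcal M^{-1}$ has a nonzero section. Multiplying by the $T$-th power of that section, we obtain a nonzero section of $\cO(T)$. For large $S$ it is given by a form of degree $T$.

Let $\Sigma$ be the inverse image under $[S]$ of the set of points $\exp\xi_a$, where $a$ has coordinates in $[0,S]$. Since $[S]$ acts on $\Lie G$ by a nonzero scalar, our form vanishes along $\fw$ to order greater than $sT$ at every sum of $s$ elements of $\Sigma$. Let $H$ be given by Theorem \ref{zero}.

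The group $H$ is divisible, so the image of $\Sigma$ in $G/H$ is again a full inverse image under $[S]$. The degree of $[S]$ on $G/H$ is $S^{2g_H+d_H}$. The points $\exp\xi_a$ used to define $\Sigma$ have at least $S^{\rho_H}$ distinct images in $G/H$. Therefore
\begin{align*}
T^{e_H}S^{\rho_H+2g_H+d_H}\ll T^{g_H+d_H}.
\end{align*}
Since $T\asymp S^{\delta+2}$ and there are only finitely many possible quadruples $(g_H,d_H,\rho_H,e_H)$, this implies \eqref{obstruction} for large $S$.
\end{proof}

\subsection{Algebraic limits and quadratic forms}

We treat the two main theorems together. For Theorem \ref{main1}, put $\cO=\Z$ and $\mathcal N=\{0,\pm1\}$, whether or not $E$ has complex multiplication. For Theorem \ref{main2}, put $\cO=\End(E)$ and $\mathcal N=\{0,\pm1,\pm\tau\}$. The maps $\mu\mapsto\mu$ and $\mu\mapsto\bar\mu$ extend continuously to maps $\cO\otimes\Z_p\to L$. We write these as $\alpha\mapsto\alpha'$ and $\alpha\mapsto\alpha''$, and put $N\alpha=\alpha'\alpha''$.

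Let $\mu_k\in\cO$ tend to $\alpha\in\cO\otimes\Z_p$. Suppose that $L_\nu=\lim_kZ_{\mu_k+\nu}$ exists and is nonzero for all $\nu\in\mathcal N$. Since $E(L)$ is compact, we may pass to a subsequence and assume that $\mu_kP\to Q\in E(L)$. Then $u(Q)=\alpha'u(P)$. Put
\begin{align*}
h=\ell(P)-\log\gamma\in L.
\end{align*}

\begin{lem}\label{limit}
For $\nu\in\mathcal N$ we have $Q+\nu P\neq O$ and
\begin{align}\label{logL}
\log L_\nu=2\ell(Q+\nu P)-2N(\alpha+\nu)h-2\log\gamma.
\end{align}
The numbers $L_\nu$ are all algebraic if and only if $Q\in\Gamma$ and
\begin{align}\label{relation}
\bar\ell(\mu Q+\nu P)=N(\mu\alpha+\nu)h\bmod\cA\qquad\text{for all }\mu,\nu\in\cO.
\end{align}
\end{lem}

\begin{proof}
By \eqref{add} and \eqref{mult}, for nonzero $\mu$ and $\nu$,
\begin{align*}
Z_{\mu+\nu}Z_{\mu-\nu}=\gamma^4Z_\mu^2Z_\nu^2\bigl(x(\mu P)-x(\nu P)\bigr)^2.
\end{align*}
Take $\mu=\mu_k$ and $0\neq\nu\in\mathcal N$. In the limit we find that $Q\neq O$ and
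\begin{align*}
\bigl(x(Q)-x(\nu P)\bigr)^2=\frac{L_\nu L_{-\nu}}{\gamma^4L_0^2Z_\nu^2}\neq0.
\end{align*}
So $Q\neq\pm\nu P$, and $Q$ is algebraic if the $L_\nu$ are. Formula \eqref{logL} follows from Lemma \ref{ell}(2) and the continuity of $\ell$. It shows that \eqref{relation} implies the algebraicity of the $L_\nu$.

Conversely, suppose that the $L_\nu$ are algebraic. Let $\epsilon(\mu,\nu)\in\C_p/\cA$ be the difference of the two sides of \eqref{relation}. It is a quadratic form on $\cO^2$. By Lemma \ref{ell}(3), it satisfies $\epsilon(0,\nu)=0$ and $\epsilon(\kappa\mu,\kappa\nu)=N\kappa\cdot\epsilon(\mu,\nu)$. In particular $\epsilon(1,\nu)$ is an affine function of $\nu$. It vanishes on $\mathcal N$ by \eqref{logL}, and hence on $\cO$. Thus $\epsilon$ vanishes on $\Z\times\cO$. Finally, $N\mu\cdot\epsilon(\mu,\nu)=\epsilon(N\mu,\bar\mu\nu)=0$.
\end{proof}

\begin{lem}\label{dependent}
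Suppose that $\alpha'=\kappa\in K$. Then the $L_\nu$ are all algebraic if and only if $\alpha''=\bar\kappa$.
\end{lem}

\begin{proof}
Choose $n\geq1$ with $n\kappa\in\End(E)$. Then $nQ-(n\kappa)P$ has logarithm zero and is a torsion point. So $Q\in\Gamma$, and Lemma \ref{ell}(3) gives
\begin{align*}
\bar\ell(Q+\nu P)=(\kappa+\nu)(\bar\kappa+\bar\nu)h\bmod\cA.
\end{align*}
By \eqref{logL}, the number $L_\nu$ is algebraic if and only if
\begin{align}\label{dep}
(\kappa+\nu)(\alpha''-\bar\kappa)h\in\cA.
\end{align}
This holds if $\alpha''=\bar\kappa$. Suppose that $\alpha''\neq\bar\kappa$. Then either $\cO\neq\Z$, or $\cO=\Z$ and $\kappa\notin\Q$. In both cases $K\neq\Q$, and the numbers $\kappa+\nu$ with $\nu\in\mathcal N$ span $K$ over $\Q$. By Theorem \ref{classical}(3), we have $h\neq0$. So Theorem \ref{classical}(1) shows that \eqref{dep} fails for some $\nu\in\mathcal N$.
\end{proof}

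\subsection{Proof of Theorem \ref{main1}}

Here $\alpha'=\alpha''=\alpha$, and the $L_\nu$ are the squares of the limits \eqref{three}. Part (1) follows from Lemma \ref{dependent}. If an index of algebraicity $\alpha$ is an algebraic number, then $\alpha\in K$ by Lemma \ref{limit} and Theorem \ref{classical}(2). Lemma \ref{dependent} then gives $\alpha=\bar\alpha$, which proves (2).

For (3), suppose that $1,\alpha_1,\alpha_2$ are linearly independent. Let $Q_1,Q_2\in\Gamma$ be the points attached to $\alpha_1,\alpha_2$. Their logarithms show that $P,Q_1,Q_2$ form a basis of a free group $\Lambda$ of rank three. For $a=a_0P+a_1Q_1+a_2Q_2$, put
\begin{align*}
\lambda(a)=a_0+a_1\alpha_1+a_2\alpha_2,\qquad q(a)=h\lambda(a)^2+wa_1a_2,
\end{align*}
where $w=\ell(Q_1+Q_2)-(\alpha_1+\alpha_2)^2h$. We have $u(a)=\lambda(a)u(P)$. By \eqref{relation} and the choice of $w$, the form $q$ reduces to $\bar\ell$ on the three basis vectors and on their pairwise sums. So $q$ is a lifting. After multiplying $P,Q_1,Q_2$ by a suitable integer, and $h,w$ by its square, we may assume that $(\Lambda,q)$ is small.

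We know nothing about $w$, and we choose $A$ and $B$ so that it disappears. Take $g=2$ and
\begin{align*}
A&=\{(a^1,a^2)\in\Lambda^2\mid a^1_2+a^2_1=0\},\\
B&=\{(k_1P+kQ_1,\ k_2P+kQ_2)\mid k,k_1,k_2\in\Z\}.
\end{align*}
These groups have ranks $5$ and $3$, and $B$ contains $(P,O)$ and $(O,P)$. For $a\in A$ and $b\in B$,
\begin{align*}
\beta(a,b)=2h\sum_{i=1}^2\lambda(a^i)\lambda(b^i)+wk(a^1_2+a^2_1)=2h\sum_{i=1}^2\lambda(a^i)\lambda(b^i).
\end{align*}
Thus $\xi_a$ is a linear function of $(\lambda(a^1),\lambda(a^2))$, and the $\xi_a$ lie in a plane. Apply Proposition \ref{criterion} with $\fw=0$, $n=2$ and $\delta=3/8$. Condition \eqref{count} reads $39/8>38/8$. We obtain $H\neq G_B$ with
\begin{align}\label{obs1}
\rho_H\leq\tfrac38(g_H+d_H)+d_H.
\end{align}
By Lemma \ref{subgroups}(2), we have $g_H\neq0$. If $g_H=2$, then $\rho_H=5$, whereas the right-hand side of \eqref{obs1} is at most $39/8$.

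So $g_H=1$. One of the two factors of $E^2$ maps to $E^2/\pi(H)$ with finite kernel, and $A$ meets each factor in a group of rank two. Hence $\rho_H\geq2$, and \eqref{obs1} gives $d_H\geq2$. It follows that $B_H$ contains a nonzero element $(k_1P,k_2P)$. The curve $\pi(H)$ is the image of some nonzero $(m_1,m_2):E\to E^2$, and Lemma \ref{subgroups}(1) gives $\bar m_1k_1+\bar m_2k_2=0$. So the ratio $(m_1:m_2)$ is rational, and we may take $m_1,m_2\in\Z$. By the same lemma, every element of $B_H$ satisfies
\begin{align*}
(m_1k_1+m_2k_2)P+k(m_1Q_1+m_2Q_2)=O.
\end{align*}
This forces $k=0$ and $m_1k_1+m_2k_2=0$. Thus $d_H\leq1$, a contradiction. \qed

\subsection{Proof of Theorem \ref{main2}}

The condition $\alpha\in K$ means that $\alpha'\in K$ and that $\alpha''$ is its conjugate. By Lemma \ref{dependent}, it remains to show that the $L_\nu$ cannot all be algebraic when $\alpha'\notin K$.

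Suppose that they are. Then $P$ and $Q$ are independent over $\cO$, and $\Lambda=\cO Q+\cO P$ has rank four over $\Z$. For $a=\mu Q+\nu P$, put
\begin{align*}
\lambda'(a)=\mu\alpha'+\nu,\qquad\lambda''(a)=\bar\mu\alpha''+\bar\nu.
\end{align*}
Then $u(a)=\lambda'(a)u(P)$, and $q=h\lambda'\lambda''$ is a lifting by \eqref{relation}. As before, we may assume that it is small.

Take $g=1$ and $A=B=\Lambda$. Let $\fw$ be the plane of $\cO$-linear maps $\Lambda\to L$. It is spanned by the two coordinate maps, which have algebraic values, and it contains $\lambda'$. Since
\begin{align*}
\xi_a=\lambda'(a)\bigl(u(P),-h\lambda''\bigr)-h\lambda''(a)\,(0,\lambda'),
\end{align*}
the space $\fw$ and all the $\xi_a$ lie in a subspace of dimension $n=3$. Take $\delta=5/4$, so that \eqref{count} reads $41/4>39/4$. Let $H$ be given by Proposition \ref{criterion}.

By Lemma \ref{subgroups}(2), we have $g_H=1$, and hence $\rho_H=4$. The coordinate maps and their conjugates together span $\Hom(\Lambda,K)$. So the image of $\fw$ in $\Hom(B_H,L)$ and its conjugate, which have equal dimension, together span that space. Hence $e_H\geq d_H/2$, and \eqref{obstruction} gives
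\begin{align*}
4+\tfrac{13}{8}d_H\leq\tfrac54+\tfrac94d_H.
\end{align*}
This means $d_H\geq22/5$, which is impossible because $d_H\leq4$. \qed

\begin{rmk}
For a single irrational index $\alpha\in\Z_p$, the natural choice is $g=1$, $A=B=\Z P+\Z Q$ and $\fw=0$. Then $n=1$, and \eqref{count} holds exactly when $\delta>0$. To rule out $H=0$ in \eqref{obstruction}, we would need $\delta<0$. This is the borderline mentioned in the introduction.
\end{rmk}

\section{Application to elliptic divisibility sequences and $p$-adic regulators}

\subsection{Elliptic divisibility sequences}

Let $(W_n)$ be a nonsingular elliptic divisibility sequence with $W_n\neq0$ for $n\geq1$. By \cite[Proposition 18]{Si05}, it has the form $W_n=\gamma^{n^2-1}F_n(P)$ for an elliptic curve over $\Q$, a non-torsion rational point $P$ and $\gamma\in\Q^\times$. Theorem \ref{main1} therefore gives the following.

\begin{cor}
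For every prime $p$ there is a $\Q$-subspace $X\subset\Q_p$, with $\dim X\leq2$ and $X\cap\Qb=\Q$, which has the following property. Let $(n_k)$ be an admissible sequence of positive integers with index $\alpha$. If $\alpha\in\Q$, the three limits \eqref{three} are algebraic. If $\alpha\notin X$, at least one of them is transcendental.
\end{cor}

\begin{proof}
Let $X$ be the span of $1$ and the indices of algebraicity. By Theorem \ref{main1}, it is either $\Q$ or $\Q+\Q\alpha_0$ with $\alpha_0$ transcendental.
\end{proof}

\subsection{The exceptional space and Perrin-Riou's conjecture}

Let $E$ be defined over $\Q$, and let \eqref{WeiEq} be the equation for which $dx/y$ is a N\'eron differential. Let $E^\circ$ be the group of points of $E(\Q)\cap E_r$ with nonsingular reduction at every prime on a minimal model. It has finite index in $E(\Q)$. For $O\neq R\in E^\circ$, let $d(R)^2$ be the denominator of the abscissa of $R$ on the minimal model. Then
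\begin{align*}
d(nR)=\pm d(R)^{n^2}F_n(R),\qquad|d(R)|=|u(R)|,
\end{align*}
and $h_0(R)=\ell(R)-\log d(R)$ is a quadratic form on $E^\circ$; see \cite{MST06} and \cite[Section 4]{SW13}. At a prime of good reduction, the cyclotomic $p$-adic heights attached to the splittings of the Hodge filtration are, up to a common factor, the forms
\begin{align*}
h_s=h_0+su^2.
\end{align*}

\begin{conj}[Perrin-Riou; see {\cite[3.3.7]{PR93}} and {\cite[Section 4]{SW13}}]\label{PR}
The discriminant of $h_s$ on $E^\circ$ is nonzero for at least one value of $s$.
\end{conj}

The discriminant is a polynomial in $s$ over $\Q_p$ of degree at most one. At a supersingular prime, the eigenlines of Frobenius correspond to values $s\notin\Q_p$. So at such a prime the conjecture is equivalent to the non-degeneracy of the heights attached to these eigenlines. In rank one the conjecture is clear; see \cite{AKS26} for a general form of this observation. To our knowledge it is open in rank two.

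\begin{prop}\label{regulator}
Suppose that $E(\Q)$ has rank two and that Conjecture \ref{PR} fails at $p$. Then there is a point $P\in E^\circ$ such that the elliptic divisibility sequence $W_n=d(P)^{n^2-1}F_n(P)$ has an irrational index of algebraicity.
\end{prop}

\begin{proof}
Choose a basis $v_0,v_1$ of $E^\circ\otimes\Q_p$ with $u(v_0)=0$ and $u(v_1)=1$. If $(h_{ij})$ is the matrix of $h_0$, the discriminant of $h_s$ is $h_{00}(h_{11}+s)-h_{01}^2$. It vanishes identically, so $h_{00}=h_{01}=0$. Thus $h_0$ is a multiple of $u^2$.

Choose a basis $P,Q$ of $E^\circ$, ordered so that $\alpha=u(Q)/u(P)$ lies in $\Z_p$. Then $\alpha$ is irrational, and
\begin{align}\label{proportional}
h_0(Q+\nu P)=(\alpha+\nu)^2h_0(P)\qquad(\nu\in\Z).
\end{align}
Let $n_k$ be positive integers tending to $\alpha$, so that $n_kP\to Q$. For $\nu=0,\pm1$ and large $k$, we have $|W_{n_k+\nu}|=|\alpha+\nu|\neq0$. Hence a subsequence of $(n_k)$ is admissible. With $\gamma=d(P)$, the constant $h$ of Lemma \ref{limit} is $h_0(P)$. So \eqref{logL} and \eqref{proportional} give
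\begin{align*}
\log L_\nu=2\log d(Q+\nu P)-2\log d(P)\in\cA.
\end{align*}
The three limits are therefore algebraic.
\end{proof}

Thus the equality $X=\Q$ for all elliptic divisibility sequences would imply Conjecture \ref{PR} for all elliptic curves over $\Q$ of rank two. We expect this equality to hold, but we have proved only that $\dim X\leq2$.

\end{document}
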